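\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremzero}{Theorem 0}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{examples}{Examples}
\numberwithin{equation}{section}

\newcommand{\tO}{\mathtt 0}
\newcommand{\tL}{\mathtt 1}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dC}{\mathbb C}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\LandauO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\allowdisplaybreaks

\begin{document}

\title[Binomial coefficients in residue classes]
{Generating functions for counting binomial coefficients in residue classes modulo powers of primes}
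\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Spiegelhofer and Wallner found explicit generating functions for the polynomials that express the number of entries of $p$-adic valuation $j$ in row $n$ of Pascal's triangle through the numbers $\abs{n}_w$ of occurrences of words $w$ in the base-$p$ expansion of $n$. We extend their theorem to the entries congruent to $ap^j$ modulo $p^{j+m}$, where $p\nmid a$. The extension holds for all $j$ and $a$ whenever $m=1$ or $p^m\in\{4,8,9,16,32\}$. This list is complete: for any other $p^m$, and for every $j$ and $a$, the number of such entries is not a function of finitely many of the $\abs{n}_w$. We also prove the conjecture of Spiegelhofer and Wallner on the number of terms of their polynomials, with a power-saving error term, and we determine the signs of almost all coefficients.
\end{abstract}

\maketitle

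\section{Introduction}
By a theorem of Fine~\cite{F1947}, the number of entries in row $n$ of Pascal's triangle that are prime to $p$ can be read off from the frequencies of the digits of $n$ in base $p$. Longer blocks of digits are needed for the quantity
\[
\vartheta_p(j,n)=\abs{\left\{t\in\{0,\ldots,n\}:\nu_p\binom nt=j\right\}},
\]
where $\nu_p$ is the $p$-adic valuation. Barat and Grabner~\cite{BG2001} and Rowland~\cite{R2011} showed that $\vartheta_p(j,n)/\vartheta_p(0,n)$ is a polynomial in finitely many block frequencies, and Spiegelhofer and Wallner~\cite{SW2017} determined its coefficients.

The subject of this paper is the finer distribution of a row among residue classes. For $j\geq 0$, $m\geq 1$ and $p\nmid a$ we set
\[
\vartheta_{p,m}(j,a,n)=\abs{\left\{t\in\{0,\ldots,n\}:\binom nt\equiv ap^j\bmod p^{j+m}\right\}}.
\]
Every nonzero residue class modulo a power of $p$ is covered by this definition.

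\begin{notation}
Words are formed from the digits $0,\ldots,p-1$, with the least significant digit on the right, and $\abs w$ is the length of $w$. A word used as an index in place of an integer stands for the integer it represents; the empty word represents $0$. If $w$ has a nonzero digit, $\abs n_w$ is the number of possibly overlapping occurrences of $w$ as a factor of the expansion of $n$, padded on the left with zeros. We call these numbers \emph{factor counts}. Let $\widetilde W$ be the set of nonempty words whose leftmost digit is not $\tO$. Let $W$ consist of those $w\in\widetilde W$ of length at least $2$ whose rightmost digit is not $p-1$. The words $w_L$, $w_R$ and $w_{LR}$ arise from $w$ by deleting the leftmost letter, the rightmost letter, and both; all three are empty if $\abs w=1$. Finally, $k_*=k/p^{\nu_p(k)}$ is the $p$-free part of $k$.
\end{notation}

The result we start from is~\cite[Proposition~2.1 and Theorem~2.3]{SW2017}.

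\begin{theoremzero}[Spiegelhofer--Wallner]
For each $j\geq0$ there is exactly one polynomial $P_j$ in the variables $X_w$, $w\in W$, that takes the value $\vartheta_p(j,n)/\vartheta_p(0,n)$ at $X_w=\abs n_w$ for all $n\geq 0$. The coefficient of $\prod_w X_w^{k_w}$ in $P_j$ is
\[
\bigl[x^j\bigr]\prod_w\frac{(\log r_w(x))^{k_w}}{k_w!},
\]
where $r_w=\overline T_w\overline T_{w_{LR}}/(\overline T_{w_L}\overline T_{w_R})$ and $\overline T_n(x)=\sum_{i\geq0}\vartheta_p(i,n)x^i/\vartheta_p(0,n)$.
\end{theoremzero}

We determine exactly how far this theorem extends to residue classes. Let us call the prime power $p^m$ \emph{tame} if
\[
m=1\qquad\text{or}\qquad p^m\in\{4,8,9,16,32\}.
\]
The following statement summarises Theorems~\ref{thm:main} and~\ref{thm:converse}.

\begin{theorem*}
Let $j\geq 0$, $m\geq1$ and $p\nmid a$. Then $\vartheta_{p,m}(j,a,n)$ is a function of finitely many factor counts $\abs n_w$ if and only if $p^m$ is tame. In the tame case this function is given explicitly in terms of polynomials $P_j^\chi$, one for each Dirichlet character $\chi$ modulo $p^m$, whose coefficients have generating functions of the form given in Theorem~0.
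\end{theorem*}

For example, the entries of a row that are congruent to $1$ modulo $32$, or to $2^{100}$ modulo $2^{105}$, can be counted from finitely many factor counts. The entries congruent to $1$ modulo $25$, $27$ or $64$ cannot.

Our second topic is the original polynomials $P_j$. The \emph{weight} of a monomial $X_{w^{(1)}}\cdots X_{w^{(\ell)}}$ is $\sum_i(\lvert w^{(i)}\rvert-1)$. The number $N_j$ of terms of $P_j$ is at most the number $B_j$ of monomials of weight $\leq j$ in the variables $X_w$, $w\in W$. It is shown in~\cite[Corollary~2.7]{SW2017} that $N_j=\Theta(B_j)$ and that
\begin{equation}\label{eqn:Bj}
B_j\sim C_p\,p^j j^{-3/4}\exp\Bigl(2(p-1)\sqrt{j/p}\Bigr)
\end{equation}
with a constant $C_p>0$. In the remark following that corollary it is conjectured that $N_j\sim B_j$. We obtain more (Corollary~\ref{cor:terms}).

\begin{corollary*}
There is $\eta=\eta(p)>0$ such that $N_j=B_j+\LandauO\bigl(B_j^{1-\eta}\bigr)$. The proportion of terms of $P_j$ having a positive coefficient tends to $p/(p+1)$.
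\end{corollary*}

\smallskip\noindent
\textit{Plan of the paper.}
Section~\ref{sec:earlier} reviews the known formulas for residue classes, and Section~\ref{sec:columns} recalls how a binomial coefficient depends on digits. Tame moduli are treated in Section~\ref{sec:tame}, all other moduli in Section~\ref{sec:wild}, and the terms of $P_j$ in Section~\ref{sec:terms}. The three propositions on which these sections rest are proved in Section~\ref{sec:proofs}.

\subsection{Known formulas for residue classes}\label{sec:earlier}
The case $j=0$, $m=1$ was settled by Hexel and Sachs~\cite{HS1978}; see also Garfield and Wilf~\cite{GW1992}. Huard, Spearman and Williams~\cite{HSW1997b} treated $j=m=1$. Formulas in terms of factor counts were given for the modulus $p^{j+m}=4$ by Davis and Webb~\cite{DW1991}, and for $p^{j+m}=8$ and $9$ by Huard, Spearman and Williams~\cite{HSW1998,HSW1997a}. Granville~\cite{G1992} showed that the count for an odd class modulo $4$ or $8$ is zero or a power of $2$. This fails modulo $16$, a case studied further by Rowland~\cite{R2011b}.

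In the negative direction, Webb~\cite{W1990} found that factors of length at most~$2$ do not suffice for the classes modulo $p^2$ that are prime to $p$, although the maximal blocks of nonzero digits do (see the account in~\cite{R2011}). The asymptotic distribution in residue classes, summed over many rows, is the subject of~\cite{BG2001}. We know of no earlier formula in factor counts that refines $\vartheta_p(j,n)$ for all $j$, and of no earlier result excluding factors of every bounded length.

\subsection{Columns and carries}\label{sec:columns}
An \emph{addition} for $n$ is a pair $(t,u)$ of nonnegative integers with $t+u=n$. Its $i$-th \emph{column} is the triple of digits $(n_i,t_i,u_i)$. Its \emph{carries} $c_i\in\{0,1\}$ are given by $c_0=0$ and
\[
t_i+u_i+c_i=n_i+pc_{i+1}.
\]
Column $i$ determines both $c_i$ and $c_{i+1}$. We call it \emph{free} if $c_i=c_{i+1}=0$. By Kummer's theorem~\cite{K1852} we have $\nu_p\binom nt=\sum_i c_i$.

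Let $g(N)$ be the product of the positive integers $k\leq N$ prime to $p$. Then $(N!)_*=\prod_{i\geq0}g(\lfloor N/p^i\rfloor)$, and so
\begin{equation}\label{eqn:gamma}
\binom nt_{\!*}=\prod_{i\geq 0}\gamma_i,\qquad
\gamma_i=\frac{g(\lfloor n/p^i\rfloor)}{g(\lfloor t/p^i\rfloor)\,g(\lfloor u/p^i\rfloor)}.
\end{equation}
From $g(N+p^m)\equiv g(p^m)g(N)\bmod p^m$ we get
\begin{equation}\label{eqn:window}
\gamma_i\equiv g(p^m)^{c_{i+m}}\,
\frac{g(n_{i+m-1}\cdots n_i)}{g(t_{i+m-1}\cdots t_i)\,g(u_{i+m-1}\cdots u_i)}\bmod p^m.
\end{equation}
This is Granville's form~\cite{G1997} of Lucas' congruence for prime powers. It shows that $\gamma_i\bmod p^m$ depends only on the columns $i,\ldots,i+m-1$, and is unchanged when the two summands are interchanged.

We will repeatedly use the following fact.
\begin{equation}\label{eqn:roots}
\text{If $p\nmid k$, a sum of $k$ roots of unity of $p$-power order is nonzero.}
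\end{equation}
Indeed, such a sum is congruent to $k$ modulo the prime ideal above $p$ in the corresponding cyclotomic field.

\section{Results}
\subsection{The generating function for tame moduli}\label{sec:tame}
Let $\chi$ be a Dirichlet character modulo $p^m$. The character sum over a row may vanish, which prevents the normalisation used in Theorem~0. We therefore introduce an auxiliary variable $y$. For an addition $(t,u)$ for $n$ put
\[
\kappa(t,u)=\sum_i t_iu_i\quad(p\text{ odd}),\qquad
\kappa(t,u)=\sum_{(i,i')}(t_iu_{i'}+u_it_{i'})\quad(p=2).
\]
The second sum runs over the positions $i<i'$ of consecutive ones of $n$ (that is, ones separated by zeros only) such that $i'-i<m$. Define
\[
\Omega(t,u)=\chi\biggl(\binom nt_{\!*}\biggr)x^{\nu_p\binom nt}y^{\kappa(t,u)},
\qquad
T_n(x)=T^\chi_n(x)=\sum_{t+u=n}\Omega(t,u).
\]
We regard $T_n$ as a polynomial in $x$ over the field $\dC(y)$. By orthogonality of characters,
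\begin{equation}\label{eqn:orth}
\vartheta_{p,m}(j,a,n)=\frac1{\varphi(p^m)}\sum_{\chi}\overline{\chi(a)}\,\bigl[x^j\bigr]T^\chi_n(x)\Big|_{y=1}.
\end{equation}

\begin{lemma}\label{lem:nonzero}
For all $n\geq 0$, the polynomial $T_n(0)\in\dC[y]$ is nonzero.
\end{lemma}
\begin{proof}
Its value at $y=0$ is the sum of $\chi\bigl(\binom nt\bigr)$ over the additions without carries for which $\kappa=0$. For odd $p$ these are given by $t_i\in\{0,n_i\}$ for all $i$. Their number is a power of $2$, and each has $\binom nt\equiv1\bmod p$, so~\eqref{eqn:roots} applies. For $p=2$, all ones of $n$ within any $m$ adjacent columns belong to the same summand. By~\eqref{eqn:window}, every term of the sum is then equal to~$1$.
\end{proof}

We may thus put $\overline T_n=T_n/T_n(0)$ and, for $w\in\widetilde W$,
\begin{equation}\label{eqn:rw}
\rho_w=\frac{T_w(0)T_{w_{LR}}(0)}{T_{w_L}(0)T_{w_R}(0)},\qquad
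r_w(x)=\frac{\overline T_w(x)\overline T_{w_{LR}}(x)}{\overline T_{w_L}(x)\overline T_{w_R}(x)}.
\end{equation}
Note that $r_w(0)=1$. For tame $p^m$ we set
\[
L=\begin{cases}1,&m=1;\\3,&p^m=9;\\18,&p^m\in\{4,8,16,32\}.\end{cases}
\]
We have not tried to minimise the last value. The next proposition is the place where tameness is used.

\begin{proposition}\label{prp:exchange}
Let $p^m$ be tame, and let $A,A',B,B',z$ be words, possibly empty. Then
\[
T_{AzB}\,T_{A'zB'}\equiv T_{A'zB}\,T_{AzB'}\bmod x^{k},\qquad k=\bigl\lfloor(\abs z+1)/L\bigr\rfloor.
\]
\end{proposition}

\begin{theorem}\label{thm:main}
Let $p^m$ be tame and let $\chi$ be a character modulo $p^m$. For each $j\geq0$ there is a polynomial $P^\chi_j$ over $\dC(y)$, of degree at most $j$, in the variables $X_w$ with $w\in\widetilde W$ and $\abs w\leq L(j+1)$, such that
\begin{equation}\label{eqn:main}
\bigl[x^j\bigr]T_n^\chi(x)=P_j^\chi\bigl((\abs n_w)_w\bigr)\prod_{w\in\widetilde W,\ \abs w\leq L}\rho_w^{\abs n_w}
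\end{equation}
for all $n\geq0$. The coefficient of $\prod_wX_w^{k_w}$ in $P_j^\chi$ is
\begin{equation}\label{eqn:coeff}
\bigl[x^j\bigr]\prod_w\frac{(\log r_w(x))^{k_w}}{k_w!}.
\end{equation}
In particular, by~\eqref{eqn:orth}, the counts $\abs n_w$ with $\abs w\leq L(j+1)$ determine $\vartheta_{p,m}(j,a,n)$.
\end{theorem}

\begin{proof}
Once Proposition~\ref{prp:exchange} is available, we can use the telescoping product and the exponential expansion of~\cite{SW2017}. For a nonempty word $w$ put $R_w=T_wT_{w_{LR}}/(T_{w_L}T_{w_R})$. If $w$ begins with $\tO$, then $R_w=1$. Otherwise $R_w=\rho_wr_w$. Since $T_0=1$, the product of $R_w$ over the nonempty prefixes $w$ of a word $v$ is $T_v/T_{v_L}$. Multiplying over the nonempty suffixes $v$ of the expansion of $n$, we obtain
\begin{equation}\label{eqn:telescope}
T_n=\prod_{w\in\widetilde W}R_w^{\abs n_w}
=\prod_{w\in\widetilde W}\rho_w^{\abs n_w}\cdot\exp\biggl(\sum_{w\in\widetilde W}\abs n_w\log r_w\biggr).
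\end{equation}

Let $\abs w\geq2$. Apply Proposition~\ref{prp:exchange} with $z=w_{LR}$, with $A$ and $B$ the outer letters of $w$, and with $A'$ and $B'$ empty. This gives
\[
R_w\equiv1\bmod x^{\lfloor(\abs w-1)/L\rfloor}.
\]
Hence $\rho_w=1$ for $\abs w>L$, and $\log r_w\equiv0\bmod x^{j+1}$ for $\abs w>L(j+1)$. It follows that
\[
P_j^\chi\coloneqq\bigl[x^j\bigr]\exp\biggl(\sum_{w\in\widetilde W}X_w\log r_w\biggr)
\]
involves only the stated variables. Its degree is at most $j$ because $x$ divides each $\log r_w$. Now~\eqref{eqn:main} follows from~\eqref{eqn:telescope}, and~\eqref{eqn:coeff} from the exponential series.
\end{proof}

\begin{remark}
If $m=1$ or $p^m=9$, only words in $W$ occur in $P^\chi_j$. Indeed, a lowest digit $p-1$ makes column $0$ free, and its contribution to $\Omega$ depends only on $t_0$ and on $n$ (for $p^m=9$ use Lemma~\ref{lem:odd} below). So appending the digit $p-1$ does not change $\overline T$, and $r_w=1$ for $w\notin W$. The uniqueness in Theorem~0 says that the functions $\abs{\,\cdot\,}_w$, $w\in W$, are algebraically independent. Hence $P_j^\chi$ is the only polynomial in these variables that satisfies~\eqref{eqn:main}. For $p^m\in\{4,8,16,32\}$, words ending in $\tL$ occur as well, and we make no claim of uniqueness.

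If $T_n(0)$ is nonzero at $y=1$ for every $n$, we may put $y=1$ in~\eqref{eqn:rw} from the outset. For $m=1$ and the principal character this gives back Theorem~0. In general, we substitute $y=1$ after multiplying out the right hand side of~\eqref{eqn:main}, which is a polynomial in~$y$.
\end{remark}

\begin{remark}\label{rem:matrix}
For $m=1$ the function $r_w$ has a closed form, which we derive from a twisted version of Rowland's matrix product~\cite{R2018}. For a digit $d$ and $c,c'\in\{0,1\}$ let
\[
\sigma_d(c,c')=\sum_{\substack{0\leq t,u<p\\t+u+c=d+pc'}}\chi\biggl(\frac{(-1)^{c'}d!}{t!\,u!}\biggr)y^{tu},
\qquad M_d=\bigl(\sigma_d(c,c')x^{c'}\bigr)_{c,c'}.
\]
Let $w=w_k\cdots w_0$ with $k\geq1$, and let $\mathbf e=(1,0)^\top$. By~\eqref{eqn:window} and Wilson's theorem, $T_w=\mathbf e^\top M_{w_0}\cdots M_{w_k}\mathbf e$. Therefore
\[
\begin{pmatrix}T_{w_{LR}}&T_{w_R}\\T_{w_L}&T_w\end{pmatrix}
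=\begin{pmatrix}\mathbf e^\top\\\mathbf e^\top M_{w_0}\end{pmatrix}
M_{w_1}\cdots M_{w_{k-1}}\begin{pmatrix}\mathbf e&M_{w_k}\mathbf e\end{pmatrix}.
\]
Taking determinants, we find
\begin{equation}\label{eqn:closed}
r_w=1+\frac{\alpha_wx^k}{\overline T_{w_L}\overline T_{w_R}},\qquad
\alpha_w=\frac{\sigma_{w_k}(1,0)\,\sigma_{w_0}(0,1)}{T_{w_L}(0)\,T_{w_R}(0)}\prod_{0<i<k}\det\sigma_{w_i}.
\end{equation}
This extends~\cite[Proposition~2.5]{SW2017} to all characters modulo $p$.
\end{remark}

\begin{examples}
For the quadratic character modulo $3$ we may take $y=1$. Then $T_n(0)=2^{\abs n_\tL}$, and~\eqref{eqn:closed} gives
\[
r_{\mathtt{10}}=r_{\mathtt{21}}=1+x,\qquad r_{\mathtt{11}}=1-x/4,\qquad r_{\mathtt{20}}=1-4x.
\]
Thus the polynomial representing $2^{-\abs n_\tL}\bigl(\vartheta_{3,1}(j,1,n)-\vartheta_{3,1}(j,2,n)\bigr)$ contains $X_{\mathtt{20}}$ with coefficient $-4^j/j$, for all $j\geq1$.

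For the nonprincipal character modulo $4$ we have
\[
T_n(0)=2^{\abs n_\tL}\Bigl(\frac{1-y}2\Bigr)^{\abs n_{\tL\tL}},
\]
which at $y=1$ is the formula of Davis and Webb~\cite{DW1991}. At $y=1$ we also have $T_6=-2x+x^2$. Without the variable $y$, the higher coefficients of $T_n$ would therefore not be multiples of the constant one.
\end{examples}

\subsection{The remaining moduli}\label{sec:wild}
For moduli that are not tame there is no formula of any kind in finitely many factor counts, even for a single residue class.

\begin{theorem}\label{thm:converse}
Assume that $p^m$ is not tame. Let $j\geq0$, $p\nmid a$ and $\Lambda\geq1$. There are integers $n,n'$ such that $\abs n_w=\abs{n'}_w$ for all words $w\neq\tO\cdots\tO$ of length at most $\Lambda$, but
\[
\vartheta_{p,m}(j,a,n)\neq\vartheta_{p,m}(j,a,n').
\]
\end{theorem}

We assemble $n$ and $n'$ from blocks separated by zeros. Put $\lambda=j+m$ and, for a word $v$,
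\[
U_v^\chi(x)=T^\chi_{v\tO^\lambda}(x)\big|_{y=1}.
\]

\begin{proposition}\label{prp:witness}
If $p^m$ is not tame, there are a character $\psi$ modulo $p^m$ of $p$-power order and a word $z$ with the following properties.
\begin{enumerate}[(a)]
\item The numbers $f(N)=U^\psi_{z^N}(0)$ satisfy $f(N)f(N+2)\neq f(N+1)^2$ for all $N\geq2$.
\item For each character $\chi\neq\psi$ modulo $p^m$ there is a word $v(\chi)$ such that $U^\chi_{v(\chi)}(0)\neq U^\psi_{v(\chi)}(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We set $y=1$ throughout. A carry that enters a column with $n_i=0$ produces another carry. Hence, in an addition for $v\tO^\lambda v'$ with at most $j$ carries, the lowest $m$ columns of the block $\tO^\lambda$ are $(0,0,0)$. This holds for empty $v'$ too. Such an addition splits into additions for $v\tO^\lambda$ and for $v'$, and every pair with at most $j$ carries in total arises in this way. By~\eqref{eqn:window} the $p$-free parts multiply modulo $p^m$. We conclude that
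\begin{equation}\label{eqn:mult}
T^\chi_{v\tO^\lambda v'}\equiv U_v^\chi\,T^\chi_{v'}\bmod x^{j+1}.
\end{equation}
(For $j=0$ and $m=2$, compare Webb~\cite{W1990}.)

Suppose that the theorem fails for $j$, $a$, $\Lambda$, and fix $N>\Lambda$. For any word of the form $V=v^{(1)}\tO^\lambda\cdots v^{(\ell)}\tO^\lambda$, where $\ell\geq0$, consider
\[
n=z^N\tO^\lambda z^{N+2}\tO^\lambda V,\qquad n'=z^{N+1}\tO^\lambda z^{N+1}\tO^\lambda V.
\]
Lengthening a stretch $z^N$ by one period changes the count of a word $w$ with $\abs w\leq\Lambda$ by an amount depending only on $w$ and $z$. So $n$ and $n'$ have the same factor counts up to length $\Lambda$. Write $D^\chi=U^\chi_{z^N}U^\chi_{z^{N+2}}-(U^\chi_{z^{N+1}})^2$. From~\eqref{eqn:orth} and~\eqref{eqn:mult} we obtain
\begin{equation}\label{eqn:vanish}
\sum_\chi\overline{\chi(a)}\,\bigl[x^j\bigr]D^\chi Q^\chi=0
\end{equation}
for $Q^\chi=U^\chi_{v^{(1)}}\cdots U^\chi_{v^{(\ell)}}$. By linearity,~\eqref{eqn:vanish} holds whenever $Q^\chi$ is a polynomial in the $U_v^\chi$ whose coefficients are complex numbers independent of $\chi$. We choose
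\[
Q^\chi=\bigl(U^\chi_\tL(x)-U^\psi_\tL(0)\bigr)^j\prod_{\chi'\neq\psi}\Bigl(U^\chi_{v(\chi')}(x)-U^{\chi'}_{v(\chi')}(0)\Bigr)^{j+1}.
\]

If $\chi\neq\psi$, the factor with $\chi'=\chi$ is divisible by $x^{j+1}$. For $\chi=\psi$, the product over $\chi'$ has nonzero constant term by~(b). Moreover, row $p^\lambda$ has exactly $p-1$ entries of valuation $1$, so $[x]U_\tL^\psi\neq0$ by~\eqref{eqn:roots}. Thus $Q^\psi$ vanishes at $x=0$ to order exactly $j$. Now~\eqref{eqn:vanish} yields $D^\psi(0)=0$, contradicting~(a).
\end{proof}

\subsection{The signs and the number of terms of $P_j$}\label{sec:terms}
We return to the polynomials of Theorem~0. For a monomial $\mathfrak m=X_{w^{(1)}}\cdots X_{w^{(\ell)}}$, where the $w^{(i)}\in W$ need not be distinct, put $h(\mathfrak m)=\sum_i\lvert w^{(i)}\rvert_{\tL\tO}$.

\begin{proposition}\label{prp:signs}
Let $\mathfrak m$ have weight $J\geq1$, and let $d$ be an integer with
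\[
0\leq d\leq\frac{h(\mathfrak m)^2}{(192p)^2J}.
\]
Then the coefficient of $\mathfrak m$ in $P_{J+d}$ is nonzero and has sign $(-1)^d$.
\end{proposition}

\begin{corollary}\label{cor:terms}
There is $\eta=\eta(p)>0$ with the following property. For all but $\LandauO(B_j^{1-\eta})$ of the monomials of weight at most $j$, the coefficient in $P_j$ is nonzero and has sign $(-1)^{j-J}$, where $J$ is the weight. Consequently,
\[
N_j=B_j+\LandauO\bigl(B_j^{1-\eta}\bigr),
\]
and the proportion of positive coefficients among the terms of $P_j$ tends to $p/(p+1)$.
\end{corollary}

\begin{proof}
Cutting a word into disjoint pairs of digits, we see that
\[
\sum_{\abs w=\mu}2^{-\abs w_{\tL\tO}}\leq p\,(p^2-1/2)^{\mu/2}.
\]
For $\theta=(p^2-1/4)^{-1/2}\in(1/p,1)$ the product
\[
\Pi=\prod_{w\in W}\Bigl(1-2^{-\abs w_{\tL\tO}}\theta^{\abs w-1}\Bigr)^{-1}
=\sum_{\mathfrak m}2^{-h(\mathfrak m)}\theta^{\operatorname{weight}(\mathfrak m)}
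\]
therefore converges. Fix $\varepsilon>0$ with $2^\varepsilon/\theta<p$, and set $\delta=(\varepsilon/(192p))^2$. At most $\Pi\cdot(2^\varepsilon/\theta)^j$ monomials of weight $\leq j$ have $h(\mathfrak m)<\varepsilon j$. By~\eqref{eqn:Bj}, at most $p^{(1-\delta)j+o(j)}$ monomials have weight less than $(1-\delta)j$. Both numbers are $\LandauO(B_j^{1-\eta})$ for small $\eta>0$, and Proposition~\ref{prp:signs} applies to all other monomials, with $d=j-J$.

Again by~\eqref{eqn:Bj}, for each fixed $d$ the proportion of monomials of weight exactly $j-d$ tends to $(1-1/p)p^{-d}$. These limits add up to $1$, and those with even $d$ add up to $p/(p+1)$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We first make~\eqref{eqn:gamma} explicit modulo $p^2$ and modulo $64$. Let $H_d=\sum_{1\leq k\leq d}1/k$. The first lemma is a standard computation.

\begin{lemma}\label{lem:odd}
If $p$ is odd and column $i$ is free, then
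\[
\gamma_i\equiv\binom{n_i}{t_i}\Bigl(1+p\bigl(n_{i+1}H_{n_i}-t_{i+1}H_{t_i}-u_{i+1}H_{u_i}\bigr)\Bigr)\bmod p^2.
\]
\end{lemma}
\begin{proof}
As $H_{p-1}\equiv0\bmod p$, we have
\[
g(pb+d)\equiv\bigl((p-1)!\bigr)^b\,d!\,(1+pbH_d)\bmod p^2
\]
for $0\leq d<p$. The powers of $(p-1)!$ cancel in $\gamma_i$ because $c_{i+1}=0$.
\end{proof}

For $p=2$ and a finite nonempty set $S$ of positions, put
\[
\Delta_S=\prod_{i\in S}n_i-\prod_{i\in S}t_i-\prod_{i\in S}u_i.
\]
Suppose that the columns in $S$ are free. Then $\Delta_S=1$ if $n_i=1$ for all $i\in S$ and $t_i$ is not constant on $S$; otherwise $\Delta_S=0$. We call $S-\min S$ the \emph{shape} of $S$ and $\max S-\min S$ its \emph{diameter}.

\begin{lemma}\label{lem:two}
Let $p=2$. There are $I_S\in\dZ/16\dZ$ such that, for every addition,
\begin{equation}\label{eqn:two}
\binom nt_{\!*}\equiv(-1)^{\sum_{i\geq0}(\Delta_{\{i+2\}}+\Delta_{\{i,i+1\}})}\;5^{\sum_SI_S\Delta_S}\bmod 64.
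\end{equation}
We have $I_S=0$ if the diameter exceeds $5$, and $8\mid I_S$ if it equals $5$. For $\min S\geq5$ the value $I_S$ depends only on the shape, and its nonzero values with $\abs S\geq2$ are as follows, where $013$ stands for $\{0,1,3\}$ and so on:
\[
\begin{array}{c|ccccccccc}
\text{shape}&01&02&03&04&05&012&013&014&023\\\hline
I_S\bmod16&12&7&2&4&8&14&12&8&8\\
I_S\bmod8&4&-1&2&4&0&-2&4&0&0
\end{array}
\]
\end{lemma}
\begin{proof}
For odd $k$ define $\ind k\in\dZ/16\dZ$ by $k\equiv\pm5^{\ind k}\bmod64$; the sign is determined by $k\bmod4$. For $k=1,3,\ldots,31$ the values are
\[
0,\ 3,\ 1,\ 10,\ 6,\ 5,\ 15,\ 4,\ 12,\ 7,\ 13,\ 14,\ 2,\ 9,\ 11,\ 8,
\]
and $\ind(k+32)=\ind k+8$. Let $b_0,b_1,\ldots$ be the binary digits of $N$. Since $g(64)\equiv1\bmod 64$, the value $\ind g(N)$ depends only on $b_0,\ldots,b_5$. Forming partial sums of the above list, we find
\begin{align*}
\ind g(N)={}&3b_2+14b_3+12b_4+8b_5+(b_0+b_1)(b_2+6b_3+12b_4+8b_5)\\
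&+b_0b_1(3+6b_2+12b_3+8b_4)+8b_2b_3(1+b_0+b_1).
\end{align*}
Moreover, $g(N)\equiv(-1)^{\lfloor(N+1)/4\rfloor}=(-1)^{b_2+b_0b_1}\bmod4$. Inserting both formulas into~\eqref{eqn:gamma} gives~\eqref{eqn:two}. For $\min S\geq5$, the value $I_S$ is the sum of the coefficients of those monomials in $\ind g(N)$ that have the shape of $S$. For instance, the shape $03$ receives $6$ from $b_0b_3$ and $12$ from $b_1b_4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:exchange}]
We use a switching argument, in the spirit of the one for lattice paths~\cite{GV1985}. Each side of the congruence is a sum over pairs of additions, and only pairs with fewer than $k$ carries in total are relevant. We construct a bijection between the relevant pairs of the two sides that preserves the product of the values $\Omega$.

Align the two additions of a pair along $z$. There are $\abs z+1$ places at which a carry can enter or leave a column of $z$. Fix $k$ disjoint groups of $L$ consecutive places. In some group neither addition has a carry; take the lowest such group. It encloses $L-1$ columns of $z$, which are free in both additions. We select a \emph{cut} between two adjacent columns, denoted by $s$ and $s+1$, by a fixed rule that depends only on $z$ and on the group.
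\begin{itemize}
\item If $m=1$, the cut is the only place of the group. (There may be no columns below it.)
\item If $p^m=9$, then $s$ is the lower of the two enclosed columns.
\item If $p^m\in\{4,8,16,32\}$, omit the lowest $8$ and the highest $3$ of the $17$ enclosed columns. The remaining six digits of $z$ contain one of the factors $\tO\tL$, $\tL\tL\tL$, $\tO\tO\tO\tO$, because a word avoiding $\tO\tL$ has the form $\tL^a\tO^b$. Fix one occurrence. Let $s$ be the position of its leftmost $\tL$ or, for $\tO\tO\tO\tO$, of its leftmost $\tO$.
\end{itemize}

Call the cut \emph{oriented} if $m\geq2$ and $n_s=1$. In that case $(t_s,u_s)$ is $(1,0)$ or $(0,1)$ in each addition. We now exchange the parts of the two additions that lie above the cut. If the cut is oriented and the additions differ in column $s$, we also interchange the two summands in both upper parts.

No carry crosses the cut, so the result is a pair of additions for $A'zB$ and $AzB'$. The total number of carries is unchanged. So are the set of places of $z$ at which at least one addition has a carry, and the two columns $s$. Hence the same rule inverts the construction, and we have a bijection. It preserves the product of the values $\Omega$ by the following statement.

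\begin{claim}
For additions without a carry in the chosen group we have $\Omega=\Omega^-\Omega^+$, where $\Omega^-$ depends only on $z$ and the columns $\leq s$. The factor $\Omega^+$ depends only on $z$ and the sequence of columns $>s$, together with column $s$ if the cut is oriented. It is invariant under interchanging the summands in all of these columns.
\end{claim}

The factors $x^{c_{i+1}}$ belong to single columns, as do the terms of $\kappa$ for odd $p$. For $p=2$, no pair $(i,i')$ in the definition of $\kappa$ has $i<s<i'$: there are no pairs if $m=1$, and otherwise $n_s=1$ or $s$ lies in a run of four zeros. A pair with $i=s$ can occur only if the cut is oriented. All these factors are symmetric in the summands. It remains to split the value of the character.

\smallskip
\textit{The case $m=1$.} By~\eqref{eqn:window}, each $\chi(\gamma_i)$ depends on a single column.

\smallskip
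\textit{The case $p^m=9$.} We assign $\chi(\gamma_i)$ to $\Omega^-$ for $i<s$, and to $\Omega^+$ for $i>s$. If $n_s=1$, we assign $\chi(\gamma_s)$ to $\Omega^+$. Otherwise $t_s=u_s$ or $\{t_s,u_s\}=\{0,2\}$. As $H_2=3/2$, both alternatives give $H_{t_s}\equiv H_{u_s}\bmod3$. Lemma~\ref{lem:odd} yields
\[
\gamma_s\equiv\binom{n_s}{t_s}\bigl(1+3n_{s+1}(H_{n_s}-H_{t_s})\bigr)\bmod9.
\]
Since $n_{s+1}$ is a digit of $z$, we can assign $\chi(\gamma_s)$ to $\Omega^-$.

\smallskip
\textit{The case $p^m\in\{4,8,16,32\}$.} We use~\eqref{eqn:two}, in which the exponent of $5$ now matters only modulo $8$. Thus only sets of diameter at most $4$ contribute. The terms with $\max S\leq s$ go into $\Omega^-$, and the remaining terms with $\min S\geq s$ go into $\Omega^+$. There are at least eight columns below $s$, so the coefficients of the latter terms depend only on the shapes. If the cut is not oriented, column $s$ is $(0,0,0)$ and causes no further dependence. This disposes of the sign, and of all sets $S$ except those with $\min S<s<\max S$. These lie in $[s-3,s+3]$, where all columns are free and belong to $z$.

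If $s$ lies in a factor $\tO\tO\tO\tO$, every such set meets this factor, and $\Delta_S=0$. Otherwise $n_s=1$, and the choice of $s$ ensures that
\begin{equation}\label{eqn:choice}
n_{s+1}=1\quad\Longrightarrow\quad n_{s-1}=n_{s-2}=1.
\end{equation}
Only sets consisting of positions of ones of $n$ contribute. For three such positions we have
\[
2\Delta_{\{a,b,c\}}=\Delta_{\{a,b\}}+\Delta_{\{a,c\}}+\Delta_{\{b,c\}}.
\]
With the last row of the table, the remaining part of $\sum I_S\Delta_S$ therefore becomes an integer combination of the $\Delta_{\{a,b\}}$ with $a<b$ and $n_a=n_b=1$. Its coefficients are determined by $z$. Pairs with $b\leq s$ or $a\geq s$ are assigned as before. For $a<s<b$ the coefficient is
\[
\begin{cases}
-1-n_{a+1}+2n_{a-1},&b-a=2;\\
2+2n_{a+1},&b-a=3;\\
4,&b-a=4.
\end{cases}
\]
In the first case $a=s-1$ and $b=s+1$, so the coefficient is $0$ by~\eqref{eqn:choice}. In the second case $a+1=s$, or else $b=s+1$ and $a+1=s-1$. Either way $n_{a+1}=1$, and the coefficient is $4$. Finally,
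\[
4\Delta_{\{a,b\}}\equiv4\Delta_{\{a,s\}}+4\Delta_{\{s,b\}}\bmod8,
\]
and the two terms on the right can be assigned to $\Omega^-$ and $\Omega^+$, respectively. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:witness}]
Only additions without carries are involved here.

(a) In each case we will write $f(N)=\mathbf aM^{N-N_0}\mathbf b$ for $N\geq N_0$, where $N_0\leq2$ and $M$ is a $2\times2$ matrix. Then
\[
f(N)f(N+2)-f(N+1)^2=\det\begin{pmatrix}\mathbf a\\\mathbf aM\end{pmatrix}(\det M)^{N-N_0}\det\begin{pmatrix}\mathbf b&M\mathbf b\end{pmatrix}.
\]
So it suffices that $M$ is invertible and that the nonzero vectors $\mathbf a$ and $\mathbf b$ are not left and right eigenvectors, respectively.

\smallskip
\textit{The case $p\geq5$, $m\geq2$.} Let $z=\mathtt 2$ and let $\psi$ be induced by a character of order $p$ modulo $p^2$. Put $\beta=\psi(2)$ and $\xi=\psi(1+p/2)$. Then $\xi$ is a primitive $p$-th root of unity. By Lemma~\ref{lem:odd}, a column with $n_i=0$ contributes $\psi(\gamma_i)=1$. For $t_i=0,1,2$, the column of the leading digit contributes $1,\beta,1$, and any other column with $n_i=2$ contributes
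\[
\xi^{3t_{i+1}},\qquad\beta\xi^2,\qquad\xi^{3u_{i+1}},
\]
respectively. We sum over the digits of $t$ from right to left. By symmetry, the partial sums belonging to $t_i=0$ and $t_i=2$ agree at each stage, and we obtain
\[
f(N)=\begin{pmatrix}2&\beta\end{pmatrix}M^{N-1}\begin{pmatrix}1\\1\end{pmatrix},\qquad
M=\begin{pmatrix}1+\xi^6&\beta\xi^2\\2\xi^3&\beta\xi^2\end{pmatrix}.
\]
Here $\det M=\beta\xi^2(1-\xi^3)^2\neq0$, and the entries of $M\mathbf b$ differ by $(1-\xi^3)^2\neq0$. If $\mathbf a$ were an eigenvector, we would have
\[
1+\xi^6+\beta\xi^3=\xi^2+\xi^2+\beta\xi^2.
\]
Every rational linear relation between the $p$-th roots of unity is a multiple of $1+\xi+\cdots+\xi^{p-1}=0$. The two sides would thus consist of the same three roots. This is impossible, since $1\neq\xi^2\neq\xi^6$.

\smallskip
\textit{The cases $p=3$, $m\geq3$ and $p=2$, $m\geq6$.} We take $z=\tL$ and $z=\tL\tO$, respectively. An addition for $z^N\tO^\lambda$ is given by the digits $\tau_1,\ldots,\tau_N\in\{0,1\}$ of $t$ at the positions of the ones. We choose $\psi$ so that
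\begin{equation}\label{eqn:chain}
\psi\biggl(\binom nt\biggr)=\alpha^{\abs{\{i:\tau_i\neq\tau_{i+1}\}}}\,\omega^{\abs{\{i:\tau_i\neq\tau_{i+2}\}}}
\end{equation}
with roots of unity $\alpha\neq1$ and $\omega\neq\pm1$.

For $p=2$, let $\psi$ be induced by the character modulo $64$ with $\psi(-1)=1$ and $\psi(5)=\zeta=e^{2\pi i/16}$. Only the shapes $02$ and $04$ of Lemma~\ref{lem:two} contribute, so~\eqref{eqn:chain} holds with $\alpha=\zeta^7$ and $\omega=\zeta^4$.

For $p=3$, let $\psi$ be induced by the character modulo $27$ with $\psi(2)=\zeta=e^{2\pi i/9}$. The values of $g$ at $0,1,3,4,9,10,12,13$ are congruent to $1,1,2,8,-1,-10,-2,1$ modulo $27$. Since $-1\equiv2^9$ and $10\equiv2^6$, we get
\[
\psi\bigl(g(9b_2+3b_1+b_0)\bigr)=\zeta^{b_1+2b_0b_1+6b_0b_2}\qquad(b_0,b_1,b_2\in\{0,1\}).
\]
By~\eqref{eqn:window}, equation~\eqref{eqn:chain} holds with $\alpha=\zeta^2$ and $\omega=\zeta^6$.

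In both cases we sum~\eqref{eqn:chain} over $\tau_1$ and the differences $\tau_{i+1}-\tau_i\bmod2$. This gives
\[
f(N)=2\begin{pmatrix}1&\alpha\end{pmatrix}M^{N-2}\begin{pmatrix}1\\1\end{pmatrix},\qquad
M=\begin{pmatrix}1&\omega\alpha\\\omega&\alpha\end{pmatrix}.
\]
We have $\det M=\alpha(1-\omega^2)\neq0$. Either vector is an eigenvector only if $1+\omega\alpha=\omega+\alpha$, that is, $(1-\alpha)(1-\omega)=0$. This proves~(a).

\smallskip
(b) Assume that $U_v^\chi(0)=U_v^\psi(0)$ for all $v$. We show that $\chi=\psi$. Put $G_d=\binom{dp^\lambda}{p^\lambda}$.

For $p=2$ we have $U^\chi_{\tL\tL}(0)=2+2\chi(G_3)$ and $U^\chi_{\tL\tO\tL}(0)=2+2\chi(G_5)$. So $\chi$ and $\psi$ agree at $G_3$ and $G_5$. By Lemma~\ref{lem:two}, $G_3\equiv7$ and $G_5\equiv5\bmod8$. Hence these two numbers generate $(\dZ/2^m\dZ)^\times$.

For odd $p$ and $2\leq d<p$, the identity $\binom{dp^\lambda}{bp^\lambda}=G_d\cdots G_{d-b+1}/(G_b\cdots G_1)$ gives
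\[
U_d^\chi(0)=2+\chi(G_d)\sum_{0<b<d}\chi\biggl(\frac{G_{d-1}\cdots G_{d-b+1}}{G_b\cdots G_1}\biggr).
\]
For the character $\psi$ the sum over $b$ is nonzero by~\eqref{eqn:roots}. Starting from $G_1=1$, induction shows that $\chi(G_d)=\psi(G_d)$ for $1\leq d<p$. By Lemma~\ref{lem:odd} we have $G_d\equiv d\bmod p^2$. The numbers $1,\ldots,p-1$ generate $(\dZ/p^2\dZ)^\times$, since they cover all units modulo $p$ and $(p-1)^2\equiv1-2p$ has order $p$. So the group generated by the $G_d$ contains a primitive root modulo $p^2$, which is also a primitive root modulo $p^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:signs}]
We use Remark~\ref{rem:matrix} for the principal character and $y=1$. The matrices are
\[
M_b=\begin{pmatrix}b+1&(p-b-1)x\\b&(p-b)x\end{pmatrix}\qquad(0\leq b<p).
\]
For $w\in W$ and $k=\abs w-1$, formula~\eqref{eqn:closed} gives $0<\alpha_w\leq p^k$. In particular it gives $\alpha_{\tL\tO}=(p-1)/2$.

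Let $\abs x\leq1/(2p)$ and $\abs\tau\leq1$. The first entry of $M_b(1,\tau)^\top$ is within $1/2$ of $b+1$, and the second has modulus at most $b+1/2$. So the ratio of the second entry to the first again has modulus at most $1$. By induction, $\overline T_v$ is a product of $\abs v$ holomorphic factors on this disc. Each factor equals $1$ at $x=0$ and stays within $1/2$ of $1$, so its logarithm is bounded by $\log2$.

Now let $\abs x\leq1/(8p)$. By~\eqref{eqn:closed} we have $\abs{r_w-1}\leq(4p\abs x)^k\leq1/2$. Hence $(\log r_w)/(r_w-1)$ is also within $1/2$ of $1$, and we can write
\[
\log r_w(x)=\alpha_wx^ke^{f_w(x)},\qquad f_w(0)=0,\qquad\abs{f_w(x)}\leq(2k+1)\log2\leq3k.
\]
The linear coefficient of $f_w$ is given by
\[
-f_w'(0)=[x]\overline T_{w_L}+[x]\overline T_{w_R}+\tfrac12[x]r_w,
\]
and all three summands are nonnegative. By~\eqref{eqn:telescope} and~\eqref{eqn:closed} we have $[x]\overline T_v\geq\alpha_{\tL\tO}\abs v_{\tL\tO}$. If $\abs w\geq3$, each occurrence of $\tL\tO$ in $w$ lies in $w_L$ or in $w_R$. If $w=\tL\tO$, the third summand is at least $1/4$. Thus $-f_w'(0)\geq\abs w_{\tL\tO}/4$ in all cases.

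Put
\[
F(x)=\sum_{i=1}^\ell f_{w^{(i)}}(-x)=\sum_{k\geq1}a_kx^k,\qquad e^{F(x)}=\sum_{i\geq0}b_ix^i.
\]
By Theorem~0, the coefficient of $\mathfrak m$ in $P_{J+d}$ is a positive multiple of $(-1)^db_d$. As $b_0=1$, we may assume that $d\geq1$, and then $h(\mathfrak m)>0$. The $a_k$ are real, $a_1\geq h(\mathfrak m)/4$, and Cauchy's estimate gives $\abs{a_k}\leq3J(8p)^k$. Set $K=3J(8p)^2/a_1$. Then $K\geq8p$, so that $\abs{a_k}\leq a_1K^{k-1}$ for $k\geq2$. The hypothesis on $d$ implies $d\leq a_1/(12K)$.

We show by induction that $b_i\geq6Kb_{i-1}>0$ for $1\leq i\leq d$. Differentiating $e^F$ gives $ib_i=\sum_{1\leq k\leq i}ka_kb_{i-k}$. The induction hypothesis gives $0<b_{i-k}\leq(6K)^{1-k}b_{i-1}$. Therefore
\[
ib_i\geq a_1b_{i-1}\biggl(1-\sum_{k\geq2}k\,6^{1-k}\biggr)=\frac{14}{25}\,a_1b_{i-1}\geq6Ki\,b_{i-1}.
\]
Hence $b_d>0$, as required.
\end{proof}

\end{document}
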